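# A short proof of algebraic decay in $\dot H^{1/2}$ for the Navier–Stokes and Navier–Stokes–Coriolis equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikeda, Kosloff, Niche and Planas proved that small solutions of the three-dimensional Navier–Stokes and Navier–Stokes–Coriolis equations satisfy $\|u(t)\|_{\dot H^{1/2}}^2\le C(1+t)^{-\min\{3/2+q^*,\,1\}}$, where $q^*$ is the decay character of $\Lambda^{1/2}u_0$. We deduce both of their theorems from the inequality
$$t\,\|u(t)\|_{\dot H^{1/2}}^2\le 4\sup_{0<s\le t}s\,\|e^{s\Delta}u_0\|_{\dot H^{1/2}}^2 .$$
We prove it by running the Fujita–Kato contraction with a time weight read off from the heat flow of the datum. The proof is self-contained and uniform in the rotation speed. It uses no energy inequality, Fourier splitting or Gronwall lemma.

## 1. Introduction

### Setting

For $\Omega\in\mathbb R$, consider on $\mathbb R^3$
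$$\partial_tu-\Delta u+\Omega\, e_3\times u+\operatorname{div}(u\otimes u)+\nabla p=0,\qquad \operatorname{div}u=0,\qquad u(0)=u_0 .$$
The case $\Omega=0$ is the Navier–Stokes system. We use the unitary Fourier transform and write
$$\|f\|_a=\|f\|_{\dot H^a}=\big\||\xi|^a\hat f\big\|_{L^2},\qquad \|f\|=\|f\|_{1/2},\qquad \Lambda=(-\Delta)^{1/2}.$$

Let $\mathbb P$ be the Leray projector. Its symbol $P(\xi)$ is the orthogonal projection onto $\xi^\perp$. Let $J$ be the matrix of $x\mapsto e_3\times x$. The linear flow $S(t)$ is the Fourier multiplier with symbol
$$e^{-t|\xi|^2}\exp\big(-t\,\Omega\,P(\xi)JP(\xi)\big).$$
A *mild solution* is any $u\in C([0,\infty);\dot H^{1/2})$ such that
$$u(t)=S(t)u_0-B(u,u)(t),\qquad B(f,g)(t)=\int_0^tS(t-s)\,\mathbb P\operatorname{div}(f\otimes g)(s)\,ds .$$
The integral is taken on the Fourier side, for almost every $\xi$. This class contains the solutions considered in [8], for both systems.

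Put
$$E(\rho)=\int_{|\xi|\le\rho}|\xi|\,|\hat u_0(\xi)|^2\,d\xi .$$
By definition [1, 13], $\Lambda^{1/2}u_0$ has *decay character* $q^*\in(-\frac32,\infty)$ if $\rho^{-3-2q^*}E(\rho)$ has a finite positive limit as $\rho\to0$. Since $E\le\|u_0\|^2$, this implies
$$A:=\sup_{\rho>0}\rho^{-2\sigma}E(\rho)<\infty,\qquad\text{where }\sigma=\tfrac32+q^*>0. \tag{1}$$

### Previous results

Small-data existence for $\Omega=0$ goes back to Fujita and Kato [4]. For $\Omega\ne0$, see Hieber and Shibata [7] and Iwabuchi and Takada [9]. Gallagher, Iftimie and Planchon [6] proved that $\|u(t)\|\to0$ for global Navier–Stokes solutions, without a rate.

Decay rates were transferred from the heat flow to the Navier–Stokes flow in $L^2$ by Wiegner [15] (see [2] for non-algebraic rates), and in $L^3$ by Duong, Khai and Tri [3].

For small data assumed only to lie in $\dot H^{1/2}$, Ikeda, Kosloff, Niche and Planas proved estimate (3) below. They treat $\Omega=0$ in [8, Theorem 1.1] and $|\Omega|>\omega(u_0)$ in [8, Theorem 1.2]. Theirs is the only proof I know of. It uses:

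- a separate existence theory for each system;
- an $\dot H^{1/2}$ energy identity and a trilinear estimate, which make the norm a Lyapunov function;
- the linear decay theorem of [13];
- Schonbek's Fourier splitting [14], applied once to get a logarithmic rate and again to improve it;
- two Gronwall lemmas, one for $q^*\le-\frac12$ and one for $q^*>-\frac12$.

### Results

**Theorem 1.** *There is an absolute constant $\varepsilon>0$ with the following property. Let $\Omega\in\mathbb R$, and let $u_0\in\dot H^{1/2}$ be divergence free with $\|u_0\|\le\varepsilon$. Then every mild solution satisfies*
$$t\,\|u(t)\|^2\le4\sup_{0<s\le t}s\,\|e^{s\Delta}u_0\|^2\qquad(t>0). \tag{2}$$

**Theorem 2** (containing Theorems 1.1 and 1.2 of [8]). *Suppose in addition that $\Lambda^{1/2}u_0$ has decay character $q^*\in(-\frac32,\infty)$, or only that (1) holds. Then*
$$\|u(t)\|_{\dot H^{1/2}}^2\le 4M\,(1+t)^{-\min\{\frac32+q^*,\,1\}}\qquad(t\ge0), \tag{3}$$
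*where $M=2^\sigma\varepsilon^2+\Gamma(1+\sigma)A$.*

The constant has to depend on the datum, as it does here through $A$; see §4.1.

### What is new

The rate (3) is due to [8]. The contribution here is inequality (2), which assumes no decay rate for the datum, and the resulting short proof of (3). The proof also removes the condition $|\Omega|>\omega(u_0)$ and makes the constant independent of $\Omega$.

The tools are classical. Contraction in time-weighted spaces is the method of Fujita and Kato [4, 10], used uniformly in $\Omega$ in [7]. Step 2 below is an elementary small-data case of Monniaux's maximal-regularity proof [11, 12] of the uniqueness theorem of [5].

The simplification comes from the choice of weight. A prescribed weight such as $(1+t)^{-\gamma}$ calls for extra smallness, a rescaling, or a separate persistence argument. Our weight dominates the linear flow by construction, and it is small because $\|u_0\|$ is small. The contraction that constructs the solution therefore already gives its decay. The only outside results used are Sobolev's inequality, Plancherel's theorem, the inequalities of Hölder, Minkowski and Young, and the contraction principle.

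## 2. Proof of Theorem 1

### Three elementary facts

The matrix $PJP$ is real and antisymmetric, so its exponential is orthogonal. Hence, for every $\Omega$,
$$|\widehat{S(t)u_0}|=e^{-t|\xi|^2}|\hat u_0|,\qquad \big|\mathcal F\big(S(t)\mathbb P\operatorname{div}F\big)\big|\le|\xi|\,e^{-t|\xi|^2}|\hat F|. \tag{4}$$
The rotation plays no further role.

Since $x^b\le1+x^2\le e^{x^2}$ for $x\ge0$ and $0\le b\le2$, we have
$$|\xi|^be^{-t|\xi|^2}\le t^{-b/2}\qquad(0\le b\le2). \tag{5}$$

Hölder's inequality and the Sobolev embeddings $\dot H^{3/4}\subset L^4$, $\dot H^{1/2}\subset L^3$ and $L^{3/2}\subset\dot H^{-1/2}$ give an absolute constant $c$ such that
$$\|f\otimes g\|_0\le c\,\|f\|_{3/4}\|g\|_{3/4},\qquad \|f\otimes g\|_{-1/2}\le c\,\|f\|\,\|g\|. \tag{6}$$

We set
$$K=c\int_0^1(1-\theta)^{-7/8}\theta^{-3/4}\,d\theta\ \ge c,\qquad \varepsilon=\frac1{9K}.$$

### Step 1. The contraction

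Define
$$\phi(t)=t^{-1/2}\sup_{0<s\le t}s^{1/2}\|e^{s\Delta}u_0\|,$$
so that (2) reads $\|u(t)\|\le2\phi(t)$. Directly from the definition,
$$\|e^{t\Delta}u_0\|\le\phi(t)\le\varepsilon,\qquad \phi(s)\le(t/s)^{1/2}\phi(t)\quad(0<s\le t). \tag{7}$$

Let $X$ be the Banach space of measurable $f:(0,\infty)\to\dot H^{3/4}$ such that, for some $L\ge0$,
$$\|f(t)\|_{3/4}\le L\,t^{-1/8}\phi(t)\quad\text{for all }t>0.$$
The norm $\|f\|_X$ is the least such $L$.

By (4), (5) and (7),
$$\|S(t)u_0\|_{3/4}\le(t/2)^{-1/8}\|e^{t\Delta/2}u_0\|\le2^{5/8}\,t^{-1/8}\phi(t).$$
Thus $\|S(\cdot)u_0\|_X\le2$.

Let $\|f\|_X,\|g\|_X\le1$. For $0<s\le t$, (6) and (7) give
$$\|(f\otimes g)(s)\|_0\le c\,s^{-1/4}\phi(s)^2\le c\,\varepsilon\,t^{1/2}\phi(t)\,s^{-3/4}.$$
Here one factor $\phi(s)$ supplies the smallness and the other supplies the decay. For $a\in\{\frac12,\frac34\}$, (4) and (5) now give
$$\|B(f,g)(t)\|_a\le\int_0^t(t-s)^{-\frac{1+a}2}\|(f\otimes g)(s)\|_0\,ds\le K\varepsilon\,t^{\frac14-\frac a2}\phi(t)=\tfrac19\,t^{\frac14-\frac a2}\phi(t). \tag{8}$$

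The case $a=\frac34$ says that $\|B(f,g)\|_X\le\frac19\|f\|_X\|g\|_X$ for all $f,g\in X$. So the map $v\mapsto S(\cdot)u_0-B(v,v)$ sends the ball $\|v\|_X\le3$ into itself, and it is $\frac23$-Lipschitz there. Let $v$ be its fixed point. The case $a=\frac12$ of (8) gives
$$\|v(t)\|\le\|e^{t\Delta}u_0\|+\tfrac19\|v\|_X^2\,\phi(t)\le2\phi(t)\le2\varepsilon. \tag{9}$$
This is (2) for $v$.

### Step 2. Every mild solution $u$ equals $v$

Let $0<T<\infty$ be such that $\|u(t)\|\le3\varepsilon$ on $[0,T]$. Put
$$w=u-v,\qquad F=u\otimes u-v\otimes v=w\otimes u+v\otimes w.$$
By (6) and (9), on $(0,T]$ we have $\|F\|_{-1/2}\le5c\varepsilon\|w\|\le\frac59\|w\|$. Subtracting the equations for $u$ and $v$ and using (4), we get
$$|\xi|^{1/2}|\hat w(t,\xi)|\le\int_0^t|\xi|^2e^{-(t-s)|\xi|^2}\;|\xi|^{-1/2}|\hat F(s,\xi)|\,ds. \tag{10}$$

The kernel $|\xi|^2e^{-\tau|\xi|^2}$ has integral $1$ over $\tau>0$. Apply Young's inequality in $L^2(0,T)$ for each $\xi$, square, and integrate in $\xi$:
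$$\int_0^T\|w\|^2\,dt\le\int_0^T\|F\|_{-1/2}^2\,dt\le\Big(\frac59\Big)^2\int_0^T\|w\|^2\,dt<\infty .$$
Hence $F=0$ almost everywhere, and (10) gives $w(t)=0$ for every $t\in(0,T]$.

In particular $\|u(T)\|\le2\varepsilon$. The continuous function $\|u(t)\|$ starts at or below $\varepsilon$, so there can be no first time at which it equals $3\varepsilon$. Thus $T$ is arbitrary, $u=v$, and (9) proves the theorem. $\qquad\blacksquare$

## 3. Proof of Theorem 2

Write $e^{-2t|\xi|^2}=\int_{2t|\xi|^2}^\infty e^{-y}\,dy$. Fubini's theorem and (1) give
$$\|e^{t\Delta}u_0\|^2=\int_0^\infty e^{-y}\,E\Big(\sqrt{\tfrac{y}{2t}}\Big)\,dy\le\Gamma(1+\sigma)\,A\,(2t)^{-\sigma}.$$
Using this for $t\ge1$, and $\|e^{t\Delta}u_0\|\le\varepsilon$ for $t\le1$, we obtain
$$\|e^{t\Delta}u_0\|^2\le M(1+t)^{-\sigma}\qquad(t\ge0). \tag{11}$$

Let $\mu=\min\{\sigma,1\}$. The function $s\mapsto s(1+s)^{-\mu}$ is increasing, so (2) and (11) give
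$$t\,\|u(t)\|^2\le4M\,t\,(1+t)^{-\mu}.$$
This is (3) for $t>0$. At $t=0$, (3) follows from (11). $\qquad\blacksquare$

## 4. Complements

The proof of the main theorems is complete, and nothing in this section is needed for it.

### 4.1. The constant

In [8, Theorem 1.1] the constant is written $C(\epsilon,q^*)$. It also depends on the datum there, through the constant in the linear decay estimate, and this cannot be avoided.

Indeed, for $\Omega=0$ the scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$ preserves both $\|u_0\|$ and $q^*$. A constant depending only on $\epsilon$ and $q^*$ would give $\|u(t)\|^2\le C(1+t/\lambda^2)^{-\mu}$ for every $\lambda>0$. Letting $\lambda\to0$ would force $u=0$.

### 4.2. Existence for every $\Omega$

The fixed point $v$, extended by $v(0)=u_0$, is itself a mild solution. Only its continuity in $\dot H^{1/2}$ needs checking.

Fix $t_0>0$ and let $|t-t_0|<\delta<t_0/2$. By (4) and (5), the part of $B(v,v)(t)$ coming from $s>t_0-\delta$ has norm $O(\delta^{1/4})$. The remaining part is continuous in $t$ by dominated convergence. So $v$ is continuous at $t_0$.

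For $t_0=0$, let $X_0\subset X$ be the closed subspace on which $t^{1/8}\|f(t)\|_{3/4}\to0$ as $t\to0$. It contains $S(\cdot)u_0$, by dominated convergence. For $f\in X_0$ and $a\in\{\frac12,\frac34\}$, (6) and the first inequality in (8) give
$$t^{\frac a2-\frac14}\|B(f,f)(t)\|_a\le K\sup_{0<s\le t}s^{1/4}\|f(s)\|_{3/4}^2\longrightarrow0\qquad(t\to0).$$
Taking $a=\frac34$ shows that the contraction preserves $X_0$, so $v\in X_0$. Taking $a=\frac12$ then shows that $v(t)\to u_0$ in $\dot H^{1/2}$.

### 4.3. The cap $1$ can be raised to $3$

The following rate appears in [8, §4.5] for data that are small in the inhomogeneous space $H^{1/2}$. It also follows from Step 1 by two further uses of Duhamel's formula.

**Proposition 3.** *Under the hypotheses of Theorem 2,*
$$\|u(t)\|^2\le C(\sigma,A)\,(1+t)^{-\min\{\frac32+q^*,\,3\}} .$$

*Proof.* By Theorem 2 we may assume $\sigma>1$. Implicit constants depend only on $\sigma$ and $A$. Put
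$$G=u\otimes u,\qquad N(t)=\|u(t)\|+t^{1/8}\|u(t)\|_{3/4}.$$
By Section 2 and (11), $N(t)\le5\phi(t)\lesssim(1+t)^{-1/2}$. By (6), $\|G(s)\|_{L^2}\le c\,s^{-1/4}N(s)^2$. Hence $\|G\|_{L^1_tL^2_x}\lesssim1$.

We claim that for $p\in\{1,2\}$,
$$N(t)\lesssim t^{-\sigma/2}+t^{-\frac3{2p}}\|G\|_{L^1_tL^p_x}+\sup_{t/2\le s\le t}N(s)^2. \tag{12}$$
The first term bounds the linear flow, by (5) and (11). Split the Duhamel integral at $t/2$. The part over $(t/2,t)$ gives the last term, by the kernel bound used in (8). For $s<t/2$ and $a\in\{\frac12,\frac34\}$, use
$$\big\||\xi|^{1+a}e^{-t|\xi|^2/2}\,\hat G(s)\big\|_{L^2}\lesssim t^{\frac14-\frac a2-\frac3{2p}}\|G(s)\|_{L^p}.$$
For $p=2$ this is (5). For $p=1$ it follows from $|\hat G|\le\|G\|_{L^1}$ by integrating the Gaussian. This proves (12).

Since $N$ is bounded, (12) with $p=2$ gives
$$N(t)^2\lesssim(1+t)^{-\min\{\sigma,3/2\}}.$$
This settles the case $\sigma\le\frac32$.

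If $\sigma>\frac32$, then
$$\|u_0\|_{-1}^2\le\varepsilon^2+\sum_{j\ge0}2^{3(j+1)}E(2^{-j})\lesssim1 .$$
Since $\big\||\xi|e^{-t|\xi|^2}\big\|_{L^2_t(0,\infty)}\le1$, (4) and Minkowski's inequality give
$$\|u\|_{L^2_tL^2_x}\le\|u_0\|_{-1}+\|G\|_{L^1_tL^2_x}\lesssim1 .$$
Thus $\|G\|_{L^1_tL^1_x}\lesssim1$. Now (12) with $p=1$, together with $N(s)^2\lesssim s^{-3/2}$, gives $N(t)\lesssim t^{-\sigma/2}+t^{-3/2}$. As $N$ is bounded, the proposition follows. $\qquad\blacksquare$
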